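\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}
\title{Systolic ratios of symplectic simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Viterbo's volume--capacity inequality holds for all simplices in $\R^4$ and in $\R^6$. In $\R^4$ the sharp upper bound for the systolic ratio is $3/4$, as predicted by experiments of Chaidez and Hutchings, and we find all extremal simplices. In higher dimensions the standard simplex is no longer extremal. In every dimension, the capacity of a simplex is less than $4/e$ times the capacity of the ball of the same volume.
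\end{abstract}

{\it MSC-2020}: 53D05, 52B12

\section*{Introduction}

The Ekeland--Hofer--Zehnder capacity $c(K)$ of a convex body $K$ in the standard symplectic space $(\R^{2n},\omega)$ is the least action of a (generalized) closed characteristic on $\partial K$. C.~Viterbo \cite{V} conjectured that the {\it systolic ratio}
$$\sys(K)=\frac{c(K)^n}{n!\,\vol(K)}$$
never exceeds $1$, its value for the ball. S.~Artstein-Avidan, V.~Milman and Y.~Ostrover \cite{AMO} showed that $\sys(K)^{1/n}$ is bounded by a universal constant, and the conjecture was confirmed for several families of Lagrangian products (see, for instance, \cite{B}). However, P.~Haim-Kislev and Y.~Ostrover \cite{HO} found a polytope in $\R^4$ with ten facets which violates it. Thus, one has to ask for which bodies the inequality is true, and among polytopes the first case is that of simplices.

P.~Haim-Kislev \cite{H} expressed the capacity of a polytope as a maximum over the orderings of its facets. Even for simplices, this maximum is NP-hard to evaluate, as shown by K.~Leipold and F.~Vallentin \cite{LV}, who related it to the maximum acyclic subgraph problem. J.~Chaidez and M.~Hutchings \cite{CH} studied four-dimensional polytopes by computer and observed that the systolic ratio of a simplex appears to be at most $3/4$, the value for the standard simplex. We know of no proof of this bound in the literature, nor of Viterbo's inequality for all simplices in some dimension $2n\ge6$.

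{\bf The main result} of this paper is that Viterbo's inequality holds for all simplices of dimensions four and six. In Theorem \ref{t4} we prove the bound $3/4$ and show that it is attained exactly on a two-parameter family of shapes. In Theorem \ref{t6} we prove that $\sys(K)\le45/49$ for every simplex $K\subset\R^6$. The proofs go by induction on the dimension. We write the inverse capacity as a maximum, over trivalent trees, of a sum of vertex multiplicities, and compare the behavior of this sum and of the volume when leaves are merged. The only external inputs are Haim-Kislev's formula and, in dimension six, the list of facets of the linear ordering polytope on six elements \cite{R}.

We do not settle Viterbo's inequality for simplices of dimension $2n\ge8$. There we prove the weaker bound $\sys(K)^{1/n}<4/e\approx1.47$ (Theorem \ref{tn}), and the sharp bound for simplices whose facet normals are mostly $\omega$-orthogonal (Corollary \ref{ctw}). We remark that the obvious extension of Theorem \ref{t4} is false: for each $n\ge3$ there are simplices with a larger systolic ratio than the standard one (Section \ref{sex}).

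\section{Simplices and balanced matrices}

\subsection{The systolic ratio of a simplex}

By a {\it balanced matrix} on a finite set $V$ we mean a real skew-symmetric matrix $w=(w_{ij})_{i,j\in V}$ with zero row sums. For an ordering $\sigma=(i_1,\dots,i_m)$ of $V$, put
$$\Lambda_\sigma(w)=\sum_{s<t}w_{i_si_t},\qquad A(w)=\max_\sigma\Lambda_\sigma(w)\ .$$
The number $\Lambda_\sigma(w)$ is invariant under cyclic shifts of $\sigma$ and changes sign when $\sigma$ is reversed. Hence $A$ is a nonnegative, even, convex and positively homogeneous function of $w$.

Let $|V|=2n+1$. Choose a {\it root} $r\in V$ and an order on $V\setminus\{r\}$, and denote by $\Pf(w)$ the Pfaffian of the restriction of $w$ to $V\setminus\{r\}$. The matrix $w$ defines a skew form on the lattice $\Z^V/\Z(1,\dots,1)$, and another choice amounts to a change of basis of this lattice. So, the polynomial $\Pf$ is well defined up to sign. We set $P(w)=|\Pf(w)|$.

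For distinct $i_1,\dots,i_k\in V$, $k\ge3$, denote by $[i_1,\dots,i_k]$ the balanced matrix with entries $1$ at the places $(i_1,i_2),\dots,(i_k,i_1)$, entries $-1$ at the transposed places, and zeros elsewhere. We call $[i,j,k]$ a {\it triangle}. Clearly, $A([i,j,k])=1$. Any balanced matrix on three elements is a multiple of a triangle, and thus,
\begin{equation}P(w)=A(w)\quad\text{for}\ n=1\ .\label{ebase}\end{equation}

Let $K\subset\R^{2n}$ be a $2n$-dimensional simplex with barycentric coordinates $\lambda_0,\dots,\lambda_{2n}$. The gradients $a_i=\nabla\lambda_i$ sum up to zero, so that $w_{ij}=\omega(a_i,a_j)$ is a balanced matrix. We call it the {\it matrix of} $K$. By the linear Darboux theorem, each balanced matrix of size $2n+1$ with $P(w)\ne0$ is the matrix of a simplex, which is unique up to an affine symplectomorphism.

\begin{lemma}\label{lsys}
If $w$ is the matrix of a simplex $K\subset\R^{2n}$, then
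$$\sys(K)=(2n-1)!!\ \frac{P(w)}{A(w)^n}\ .$$
\end{lemma}

{\bf Proof.} By \cite[Theorem 1.1]{H}, a convex polytope $\{x:\langle\nu_i,x\rangle\le h_i\}$ with outer unit facet normals $\nu_i$ has capacity
$$\frac12\Big[\max_{\sigma,\beta}\sum_{s<t}\beta_{i_s}\beta_{i_t}\,\omega(\nu_{i_s},\nu_{i_t})\Big]^{-1},$$
where $\sigma=(i_1,i_2,\dots)$ runs over the orderings of the facets, and $\beta_i\ge0$ satisfy $\sum\beta_ih_i=1$, $\sum\beta_i\nu_i=0$. For a simplex these conditions force $\beta_i(h_i-\langle\nu_i,x\rangle)=\lambda_i(x)$, that is, $\beta_i\nu_i=-a_i$. Hence $c(K)=1/(2A(w))$. On the other hand,
$$(2n)!\,\vol(K)=|\det(a_1,\dots,a_{2n})|^{-1}=P(w)^{-1},$$
and $(2n)!/(2^nn!)=(2n-1)!!$.
\proofend

The {\it standard simplex} is the convex hull of the origin and a symplectic basis. Its matrix is a sum of $n$ triangles which share one vertex and are otherwise disjoint. Here $P=1$ and $A=n$, so the systolic ratio equals $(2n-1)!!/n^n$.

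\subsection{Trivalent trees and contractions}

For $I,J\subset V$, put $w(I,J)=\sum_{i\in I,\,j\in J}w_{ij}$. Given a partition $\pi$ of $V$, the numbers $w(I,J)$, $I,J\in\pi$, form a balanced matrix $w/\pi$ on the set of blocks, which we call a {\it contraction} of $w$. In the notation we list only the blocks having more than one element.

Let $T$ be a trivalent tree with the set of leaves $V$. A trivalent vertex $v$ of $T$ splits $V$ into three parts $I,J,L$. The balancing condition yields $w(I,J)=w(J,L)=w(L,I)$, and we call $\mu(v)=|w(I,J)|$ the {\it multiplicity} of $v$. The next lemma rests on the splitting of $\Lambda_\sigma$ along a trivalent tree, which L.~Blechman and E.~Shustin \cite{BS} used to compare refined multiplicities of tropical curves.

\begin{lemma}\label{ltree}
Let $w$ be a balanced matrix on $V$, $|V|\ge3$. Then
\begin{equation}A(w)=\max_T\sum_{v}\mu(v)\ .\label{etree}\end{equation}
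In particular, for any distinct $i,j\in V$ and any partition $\pi$,
\begin{equation}A(w)\ge|w_{ij}|+A(w/\{i,j\}),\qquad A(w)\ge A(w/\pi)\ .\label{econ}\end{equation}
\end{lemma}

{\bf Proof.} Root the tree $T$ at a leaf $r$. At each trivalent vertex, choose which of the two branches $I,J$ not containing $r$ comes first. This defines an ordering of $V\setminus\{r\}$. We put $r$ last, where it contributes zero. Each pair of the other leaves is separated at exactly one vertex, whence $\Lambda_\sigma(w)=\sum_v\pm\mu(v)$, and all combinations of signs occur. Up to a cyclic shift, each ordering comes in this way from some tree. This proves (\ref{etree}).

If $|V|\ge4$, take an optimal tree for $w/\{i,j\}$ and split the leaf $\{i,j\}$ in two. The old multiplicities are unchanged, and the new vertex has multiplicity $|w_{ij}|$. This gives the first inequality in (\ref{econ}), which is evident for $|V|\le3$. The second one follows by iteration.
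\proofend

Contractions also compute the differential $d_w\Pf$ of the Pfaffian.

\begin{lemma}\label{lder}
Let $|V|=2n+1\ge5$, and let $r,i,j,l\in V$ be distinct. Then
$$\big|d_w\Pf([r,i,j])\big|=P\big(w/\{r,i,j\}\big),\qquad
\big|d_w\Pf([i,j,r,l])\big|=P\big(w/\{r,i\},\{j,l\}\big)\ .$$
\end{lemma}

{\bf Proof.} Take $r$ as the root, and order the other elements as $i,j,l,R$. Denote by $\Pf(x,R)$ the Pfaffian of the restriction of $w$ to $\{x\}\cup R$. The expansion along the row $i$ reads
$$\Pf(w)=w_{ij}\Pf(l,R)-w_{il}\Pf(j,R)+\dots\ ,$$
where the omitted terms do not involve $w_{ij}$ and $w_{il}$. Thus, the two derivatives equal $\Pf(l,R)$ and $\Pf(l,R)+\Pf(j,R)$. These are the Pfaffians of the two contractions, rooted at the block containing $r$.
\proofend

\section{Upper bounds for the systolic ratio}

\subsection{Statements}

\begin{theorem}\label{t4}
Every simplex $K\subset\R^4$ satisfies $\sys(K)\le3/4$. Equality holds if and only if, up to an affine symplectomorphism,
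$$K=\conv\big((T\times\{0\})\cup(\{0\}\times T')\big)\subset\R^2\times\R^2\ ,$$
where the product is symplectic, $T$ and $T'$ are plane triangles of equal area, $T$ contains the origin, and $T'$ has a vertex at the origin.
\end{theorem}

\begin{theorem}\label{t6}
Every simplex $K\subset\R^6$ satisfies $\sys(K)\le45/49$.
\end{theorem}

\begin{theorem}\label{tn}
For any $n\ge1$, every simplex $K\subset\R^{2n}$ satisfies
$$\sys(K)\le\frac{(2n-1)!!}{\sqrt{2n+1}}\left(\frac2n\right)^n<\left(\frac4e\right)^n.$$
\end{theorem}

Theorem \ref{t4} is proved in Sections \ref{sred} and \ref{sfour}, Theorem \ref{t6} in Section \ref{ssix}, and Theorem \ref{tn} in Section \ref{sall}.

\subsection{Proof of the bounds: Reduction at a vertex}\label{sred}

We call a row of a balanced matrix {\it simple} if it has exactly one negative entry or exactly one positive entry.

\begin{lemma}\label{lred}
Let $w$ be a balanced matrix of size $2n+1\ge5$. Suppose that $w_{xr}=-a$ is the only negative entry in the row $x$, and that the inequality $P\le(A/(n-1))^{n-1}$ holds for all the matrices $w/\{r,x,j\}$ with $w_{xj}>0$. Then $P(w)\le(A(w)/n)^n$.
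\end{lemma}

{\bf Proof.} Put $w'=w/\{r,x\}$. Take $r$ as the root and expand $\Pf(w)$ along the row $x$. The entries $w_{xj}$, $j\ne r,x$, are nonnegative and sum up to $a$. Hence (\ref{econ}) and the inequality between the arithmetic and geometric means yield
\begin{equation}\begin{aligned}P(w)&\le\sum_{j\ne r,x}w_{xj}\,P\big(w/\{r,x,j\}\big)\le a\left(\frac{A(w')}{n-1}\right)^{n-1}\\
&\le a\left(\frac{A(w)-a}{n-1}\right)^{n-1}\le\left(\frac{A(w)}n\right)^n.\end{aligned}\label{echain}\end{equation}
\proofend

Since $A$ and $P$ are even, the lemma applies to both kinds of simple rows. Denote by $G(w)$ the graph on $V$ whose edges are the pairs $\{i,j\}$ with $w_{ij}\ne0$.

\begin{corollary}\label{ctw}
Let $w$ be the matrix of a simplex $K\subset\R^{2n}$. If $G(w)$ has treewidth at most three, then $\sys(K)\le(2n-1)!!/n^n$.
\end{corollary}

{\bf Proof.} We prove $P(w)\le(A(w)/n)^n$ for all balanced matrices with such a graph, by induction on $n$ starting from (\ref{ebase}). The graph has a vertex of degree at most three. The corresponding row either vanishes, and then $P(w)=0$, or is simple. In the latter case the set $\{r,x,j\}$ in Lemma \ref{lred} spans a connected subgraph. So, the graph of $w/\{r,x,j\}$ is a minor of $G(w)$, and the induction assumption applies to it.
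\proofend

\subsection{Proof of the bounds: Dimension four}\label{sfour}

\begin{proposition}\label{pfive}
Every balanced matrix on five elements satisfies $4P(w)\le A(w)^2$. If $P(w)\ne0$, equality holds if and only if, for some numbering of the elements,
\begin{equation}w=a\,[1,2,3]+a\sum_{j=1}^3t_j\,[4,5,j],\qquad a>0,\quad t_j\ge0,\quad t_1+t_2+t_3=1\ .\label{eext}\end{equation}
\end{proposition}

{\bf Proof.} We can suppose that $P(w)\ne0$, so that no row vanishes.

\smallskip
{\it (1) The case of no simple rows.} Each row has two positive and two negative entries. Write $i\to j$ if $w_{ij}>0$. Name an element $0$, and number the others so that $0\to1$, $0\to2$, $1\to2$, and $3\to4$. Then the remaining signs are forced, and, with indices in $\Z/5$,
$$p_i:=w_{i,i+1}>0,\qquad q_i:=w_{i,i+2}>0\ .$$
The balancing condition $p_i+q_i=p_{i-1}+q_{i-2}$ means that $f=p_i+q_i+q_{i-1}$ does not depend on $i$. Put
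$$Q=\sum_iq_i,\qquad\Sigma=\sum_iq_iq_{i+2},\qquad s=\sum_ip_i=5f-2Q\ .$$
Substituting $p_i=f-q_i-q_{i-1}$, we obtain
$$\Lambda_{(0,1,2,3,4)}(w)=3f-Q,\qquad\Lambda_{(0,2,4,1,3)}(w)=Q-f\ .$$
Therefore $A(w)\ge|3f-Q|$ and, on averaging the two values, $A(w)\ge f$. The same substitution gives
$$\Pf(w)=p_0p_2-q_0q_1-q_3p_1=f^2-fQ+\Sigma,\qquad\sum_ip_ip_{i+1}=5f^2-4fQ+Q^2-\Sigma\ .$$

Consider Horn's quadratic form (see \cite{HN})
$$\begin{aligned}H(x_0,\dots,x_4)&=\Big(\sum_ix_i\Big)^2-4\sum_ix_ix_{i+1}\\
&=(x_0-x_1+x_2-x_3+x_4)^2+4x_0x_3+4x_4(x_1-x_0)\ .\end{aligned}$$
It is cyclically symmetric. Taking $x_0$ to be the least of the variables, we see that $H>0$ when all $x_i>0$. The above formulas yield
$$f^2+4\Pf(w)=H(p_0,p_1,p_2,p_3,p_4)>0\ ,$$
$$(3f-Q)^2-4\Pf(w)=fs+H(q_0,q_2,q_4,q_1,q_3)>0\ .$$
Hence $4P(w)<A(w)^2$.

\smallskip
{\it (2) The case of a simple row.} The inequality follows from Lemma \ref{lred} and (\ref{ebase}). Suppose that it is an equality. The family (\ref{eext}) is invariant under $w\mapsto-w$ up to renumbering, so we can use the notation of Lemma \ref{lred}, with $V=\{r,x,1,2,3\}$. Regarding $w'$ as a matrix on $\{r,1,2,3\}$, we have
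$$w=w'+\sum_{j=1}^3w_{xj}\,[r,x,j]\ .$$
Let $\{j,k,l\}=\{1,2,3\}$. Equality in (\ref{echain}) implies that $A(w')=a$, and that $|w'_{kl}|=a$ whenever $w_{xj}>0$. Furthermore, by (\ref{etree}),
\begin{equation}a=A(w')\ge|w'_{kl}|+|w'_{rj}|\ ,\label{efour}\end{equation}
and so, $w'_{rj}=0$ whenever $w_{xj}>0$.

If at least two of the numbers $w_{xj}$ are positive, then the row $r$ of $w'$ vanishes. Hence $w'=\pm a\,[1,2,3]$, and $w$ has the form (\ref{eext}). Otherwise, we can assume that $w_{x1}=a$, $w'_{23}=a$, $w'_{r1}=0$. Then $w'=\alpha\,[2,3,r]+\beta\,[2,3,1]$ with $\alpha+\beta=a$, while (\ref{efour}) for $j=3$ gives $|\alpha|+|\beta|\le a$. Thus, $\alpha,\beta\ge0$, and $w=a\,[r,x,1]+w'$ again has the form (\ref{eext}).

Conversely, the matrix (\ref{eext}) has $P(w)=a^2$ (take $4$ as the root), and $A(w)\le2a$ by convexity. So, equality holds.
\proofend

{\bf Proof of Theorem \ref{t4}.} In view of Lemma \ref{lsys}, it remains to identify the simplices with matrices (\ref{eext}). Let $T$ be a plane triangle with barycentric coordinates $\ell_1,\ell_2,\ell_3$, where $t_j=\ell_j(0)\ge0$. Let $T'$ have a vertex at the origin, and let $m_4,m_5$ be the barycentric coordinates of its other two vertices. The convex hull in the theorem is the simplex with barycentric coordinates
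$$\lambda_j=\ell_j-t_j(m_4+m_5),\quad j=1,2,3,\qquad\lambda_4=m_4,\quad\lambda_5=m_5\ .$$
For a suitable numbering, its matrix is $a\,[1,2,3]+a'\sum_jt_j\,[4,5,j]$, where $1/(2a)$ and $1/(2a')$ are the areas of $T$ and $T'$. For $a=a'$ we obtain exactly the matrices (\ref{eext}).
\proofend

\subsection{Proof of the bounds: Dimension six}\label{ssix}

Let $|V|=7$, and let ${\mathcal B}$ be the set of balanced matrices on $V$ with $A(w)\le1$. Since ${\mathcal B}=-{\mathcal B}$ and $\Pf$ is a cubic form, Theorem \ref{t6} amounts to the inequality $\Pf\le3/49$ on ${\mathcal B}$.

\smallskip
{\it (1) The vertices of ${\mathcal B}$.} For a labeling $V=\{r,u_1,u_2,u_3,v_1,v_2,v_3\}$, define the {\it fence}
\begin{equation}F=\frac12\sum_{i\ne j}[r,v_i,u_j]+\frac12\sum_{i<j}[u_i,v_i,u_j,v_j]\ .\label{efence}\end{equation}
Its positive entries equal $1$ and correspond to the arrows $u_i\to v_i$, $v_i\to u_j$ ($i\ne j$), $r\to v_i$, and $u_i\to r$. Thus, $G(F)$ is the complete tripartite graph with parts $\{r\}$, $\{u_1,u_2,u_3\}$, $\{v_1,v_2,v_3\}$.

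The linear ordering polytope on six elements is the convex hull of the vectors $(x_{ij})$, where $x_{ij}=1$ if $i$ precedes $j$ in a given ordering, and $x_{ij}=0$ otherwise. We use the following known facts. The inequalities $x_{ij}\le1$ and the $3$-fence inequality
$$\sum_ix_{u_iv_i}+\sum_{i\ne j}x_{v_iu_j}\le7$$
define facets \cite{GJR}, and the total number of facets is $910$ (see \cite{R}).

Restriction to $V\setminus\{r\}$ identifies ${\mathcal B}$ with the polar of this polytope in the centered coordinates $2x_{ij}-1$. Hence ${\mathcal B}$ has $910$ vertices, and $[r,i,j]$ and $F/5$ are among them. In particular, $A(F)=5$. The set ${\mathcal B}$ is invariant under all permutations of $V$ (cf.\ the rotation method of \cite{BKG}). The orbit of a triangle has $70$ elements. The stabilizer of $F$ consists of the simultaneous permutations of the $u_i$ and the $v_i$, so the orbit of $F$ has $7!/6=840$ elements. As $70+840=910$, the vertices of ${\mathcal B}$ are exactly the triangles and the fences divided by $5$.

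\smallskip
{\it (2) A point of maximum.} We argue as in the method of Motzkin and Straus \cite{MS}. Let $w$ maximize $\Pf$ on ${\mathcal B}$. Write $w=\sum_{Y\in{\mathcal S}}\tau_YY$, where ${\mathcal S}$ is a set of vertices of ${\mathcal B}$, $\tau_Y>0$, and $\sum\tau_Y=1$. By maximality and Euler's formula, $d_w\Pf(Y)\le d_w\Pf(w)=3\Pf(w)$ for all $Y\in{\mathcal B}$. Averaging over ${\mathcal S}$ gives an equality, and hence
\begin{equation}d_w\Pf(Y)=3\Pf(w)\quad\text{for all}\ Y\in{\mathcal S}\ .\label{ekkt}\end{equation}
For any partition $\pi$ of $V$ into five blocks, Proposition \ref{pfive} and convexity yield
\begin{equation}4P(w/\pi)\le\Big(\sum_Y\tau_YA(Y/\pi)\Big)^2\le\sum_Y\tau_YA(Y/\pi)^2\ .\label{ejen}\end{equation}
Here $A(Y/\pi)\le1$ by (\ref{econ}). We say that $\pi$ {\it hits} $Y$ if some block of $\pi$ contains an edge of $G(Y)$. If so, then $A(Y/\pi)=0$ when $Y$ is a triangle, and $A(Y/\pi)\le4/5$, by (\ref{econ}), when $5Y$ is a fence.

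\smallskip
{\it (3) The case when ${\mathcal S}$ consists of triangles.} Take a maximal family of triangles in ${\mathcal S}$ with pairwise disjoint sets of edges. There are $21$ pairs in $V$, so the family has at most seven members. Each triangle in ${\mathcal S}$ shares an edge with one of them. Hence, for some member $[i,j,k]$, the partition $\{i,j,k\}$ hits triangles of total weight at least $1/7$. By (\ref{ekkt}), Lemma \ref{lder}, and (\ref{ejen}),
$$3\Pf(w)\le P\big(w/\{i,j,k\}\big)\le\frac14\left(\frac67\right)^2=\frac9{49}\ .$$

\smallskip
{\it (4) The case when ${\mathcal S}$ contains $F/5$ for a fence $F$.} Lemma \ref{lder} associates with the nine summands in (\ref{efence}) nine partitions: six partitions with a block $\{r,v_i,u_j\}$, $i\ne j$, and three partitions with blocks $\{u_i,u_j\}$, $\{v_i,v_j\}$. Denote this set of partitions by $\Pi$. We claim that
\begin{equation}\sum_{\pi\in\Pi}A(Y/\pi)^2\le7\quad\text{for each vertex}\ Y\ \text{of}\ {\mathcal B}\ .\label{eseven}\end{equation}

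Let $Y$ be a triangle. It is enough to find two partitions hitting $Y$. If $r$ is a vertex of $Y$, this is clear, since $r$ and any other element lie together in two of the blocks $\{r,v_i,u_j\}$. Otherwise, by the symmetry of $\Pi$, we can assume that $u_1,u_2$ are vertices of $Y$, so that the partition with the block $\{u_1,u_2\}$ hits $Y$. If the third vertex is $u_3$, we also take the partition with the block $\{u_1,u_3\}$. If it is $v_k$, we take the one with the block $\{r,v_k,u_j\}$, where $j\in\{1,2\}\setminus\{k\}$.

Let $5Y$ be a fence. The graph $G(Y)$ has exactly two independent triples, and they are disjoint. So, at most one of the six triples $\{r,v_i,u_j\}$ is independent in $G(Y)$. If one is, then $\{u_1,u_2,u_3\}$ and $\{v_1,v_2,v_3\}$ are not both independent, and one of the other three partitions hits $Y$. In either case, at least six partitions hit $Y$, and the sum in (\ref{eseven}) is at most $3+6\cdot16/25<7$.

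Now (\ref{ekkt}), (\ref{efence}), Lemma \ref{lder}, (\ref{ejen}), and (\ref{eseven}) give
$$3\Pf(w)=d_w\Pf(F/5)\le\frac1{10}\sum_{\pi\in\Pi}P(w/\pi)\le\frac7{40}<\frac9{49}\ .$$
Theorem \ref{t6} follows.
\proofend

\subsection{Proof of the bounds: Arbitrary dimension}\label{sall}

In high dimensions we choose the ordering at random. The construction is akin to the complex Gaussian rounding of M.~Goemans and D.~Williamson \cite{GW}.

\begin{proposition}\label{pgauss}
Let $w$ be a balanced matrix with nonzero eigenvalues $\pm s_k\sqrt{-1}$, $s_k>0$, $k=1,\dots,n$, counted with multiplicities. Then $A(w)\ge\frac12(s_1+\dots+s_n)$.
\end{proposition}

{\bf Proof.} Bring $w$ to the block-diagonal form by an orthogonal transformation, replace each $s_k$ by $1$, and transform back. We get a real skew-symmetric matrix $U$ of operator norm at most $1$ with $\sum_{i<j}w_{ij}U_{ij}=\sum_ks_k$. The Hermitian matrix $1+\sqrt{-1}\,U$ is positive semidefinite. Hence there is a circularly symmetric complex Gaussian vector $(z_i)_{i\in V}$ such that
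$$\E\,\bar z_iz_j=\delta_{ij}+\sqrt{-1}\,U_{ij}\ .$$

Fix $i\ne j$ and put $u=U_{ij}$. The variables $\xi_\pm=(z_j\pm\sqrt{-1}\,z_i)/\sqrt2$ are uncorrelated, and thus independent. So, $|\xi_\pm|^2$ are independent exponential variables with means $1\pm u$. Since $2\operatorname{Im}(\bar z_iz_j)=|\xi_+|^2-|\xi_-|^2$, the angle $\theta=\arg(\bar z_iz_j)\in[0,2\pi)$ almost surely differs from $0$ and $\pi$, and
$$\E\,\sign(\sin\theta)=\frac{1+u}2-\frac{1-u}2=u\ .$$

Let $\sigma$ order $V$ by increasing $\arg z_i\in[0,2\pi)$. Put $\varepsilon_{ij}=1$ if $i$ precedes $j$, and $\varepsilon_{ij}=-1$ otherwise. By the circular symmetry, $\arg z_i$ is uniformly distributed and independent of $\theta$. Given $\theta$, the element $i$ therefore precedes $j$ with probability $1-\theta/(2\pi)$, whence $\E\,\varepsilon_{ij}=\E(1-\theta/\pi)$.

The pair $(\bar z_i,-\bar z_j)$ has the same covariance, and so the same law, as $(z_i,z_j)$. Thus, the law of $\theta$ is invariant under $\theta\mapsto\pi-\theta\pmod{2\pi}$. The average of the function $1-\theta/\pi$ over this involution is $\frac12\sign(\sin\theta)$. We conclude that $\E\,\varepsilon_{ij}=U_{ij}/2$, and
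$$A(w)\ge\E\,\Lambda_\sigma(w)=\frac12\sum_{i<j}w_{ij}U_{ij}=\frac12\sum_ks_k\ .$$
\proofend

{\bf Proof of Theorem \ref{tn}.} Let $w$ be the matrix of $K$. The product $\prod_ks_k^2$ of its nonzero eigenvalues is the sum of its principal minors of order $2n$, that is, $(2n+1)P(w)^2$. By Proposition \ref{pgauss},
$$A(w)^n\ge\left(\frac n2\right)^n\prod_ks_k=\left(\frac n2\right)^n\sqrt{2n+1}\;P(w)\ ,$$
and Lemma \ref{lsys} gives the first inequality. The sequence $m!\,e^m/m^{m+1/2}$ decreases, so that $(2n-1)!!\le\sqrt2\,(2n/e)^n$. This gives the second one.
\proofend

\begin{remark}
A triangle has $A=1$ and $s_1=\sqrt3$. Hence the constant $1/2$ in Proposition \ref{pgauss} cannot be raised above $1/\sqrt3$. To deduce Viterbo's inequality for all $n$ by this argument, one would need a constant of at least $2/e>1/\sqrt3$.
\end{remark}

\section{Examples}\label{sex}

By Theorem \ref{t4}, the standard simplex has the largest systolic ratio among the simplices in $\R^4$. In this section we show that this fails in all higher dimensions.

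\begin{lemma}\label{lex}
The matrix
$$w=3\,[u_1,u_2,u_3]-3\,[v_1,v_2,v_3]+\sum_{i=1}^3[r,u_i,v_i]$$
has $P(w)=28$ and $A(w)\le9$. The corresponding simplex in $\R^6$ has systolic ratio at least $140/243$, whereas the standard one has $135/243$.
\end{lemma}

{\bf Proof.} The bound for $A(w)$ follows from convexity. Let $C$ be the $3\times3$ matrix of a triangle. The eigenvalues of $C^2$ are $0,-3,-3$. Taking $r$ as the root, we get
$$P(w)^2=\det\begin{pmatrix}3C&1\\-1&-3C\end{pmatrix}=\det(1-9C^2)=28^2\ .$$
It remains to apply Lemma \ref{lsys}.
\proofend

\begin{corollary}
For each $n$, the supremum $\rho_n$ of the systolic ratios of simplices in $\R^{2n}$ satisfies
$$\left(\frac{28}{27}\right)^{\lfloor n/3\rfloor}\frac{(2n-1)!!}{n^n}\ \le\ \rho_n\ \le\ \frac{2^n}{\sqrt{2n+1}}\cdot\frac{(2n-1)!!}{n^n}\ .$$
\end{corollary}

{\bf Proof.} The upper bound is Theorem \ref{tn}. For the lower one, put $k=\lfloor n/3\rfloor$. Add up $k$ copies of the matrix from Lemma \ref{lex} and $n-3k$ triangles multiplied by $3$, all sharing the vertex $r$ and otherwise disjoint. The sum has $A\le3n$ and $P=28^k\,3^{n-3k}$.
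\proofend

Note that the graph of the matrix in Lemma \ref{lex} is the cone over the triangular prism and has treewidth four. So, the hypothesis on the treewidth in Corollary \ref{ctw} cannot be weakened.

\end{document}
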